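# Single-photon Sagnac interferometer at the quantum limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the highest rotation sensitivity per launched photon that a passive fibre interferometer can reach in the presence of propagation loss. The optimum is obtained in closed form for every duration of the light and every degree of squeezing. It is approached by a cascade of Sagnac loops whose dark ports are partly read out between the loops. In reduced units, short single photons yield a Fisher information of up to $2/e\approx0.736$, whereas a conventional loop of any length gives at most 0.541 with single photons and 0.648 with any entangled state. Three loops suffice to exceed the latter value. With 10 dB of squeezing, the optimum rises from 0.632 to 0.941. The consequences for fibre optics gyroscopes are discussed.

## 1. Introduction

The Sagnac effect was observed with heralded single photons by Bertocchi *et al* [1], who concluded that a gyroscope built in this way would avoid the Kerr effect but need a prohibitive integration time. Squeezed light [2] and photon pairs [3] have since been used, and entangled photons have resolved the rotation of the Earth [4]. However, loss limits what any state can achieve in a single loop [5, 6]. Grace *et al* [7] showed that, once the fibre length is optimized, even infinite squeezing reduces the variance by a factor of only 1.196, in one loop or in a parallel array. Ring resonators [8, 9] and chain interferometers [10, 11] can do better. They rely on light that is coherent over the photon lifetime in the fibre, about 0.1 ms, or on a lossless reference arm with a comparable delay. A broadband heralded photon in a fibre network has neither.

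We show here that short single photons can nevertheless outperform every quantum state in a conventional loop. We also derive the exact optimum over all passive interferometers as a function of the duration and the squeezing of the light. To our knowledge, this optimum was previously known only in the limit of unlimited duration or unlimited squeezing. The work is theoretical, and all figures quoted for our setup are values of the formulae derived below.

## 2. Theoretical description

Consider a fibre of power attenuation $\alpha$ and group velocity $v$, wound with diameter $D$ and rotating at angular velocity $\Omega$. We measure lengths in units of $1/\alpha$ and times in units of $1/(\alpha v)$. A loop of reduced length $l$ then produces the phase difference

$$\Delta\phi=\theta l,\qquad \theta=\frac{2\pi D}{\lambda c\,\alpha}\,\Omega . \tag{1}$$

After $\nu$ runs, an unbiased estimate of $\theta$ has variance at least $1/(\nu F)$, where $F$ is the quantum Fisher information of the output [12]. We use its variational form [13],

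$$F=\sup_A\left[2\,\partial_\theta\langle A\rangle-\langle A^2\rangle\right], \tag{2}$$

where $A$ runs over bounded, $\theta$-independent observables.

A single loop of power transmission $1/E$ gives $F=l^2/E$ for one photon. For an arbitrary state of mean photon number $N$, it obeys the loss bound [5, 6, 10]

$$F\le \frac{N l^2}{E-1}. \tag{3}$$

With $E=e^{l}$, the maxima over $l$ are $4/e^2\approx0.541$ for one photon and $0.648\,N$ for any state. Their ratio is the factor 1.196 of [7].

We now describe a general passive interferometer. It has any finite number of modes $a_j$, prepared at $t=0$ in a state $\rho$ with mean photon number $N$ and finite photon-number variance. For a matrix $K$ we write $Q[K]=\sum_{ij}K_{ij}a_i^\dagger a_j$. The evolution obeys three rules.

1. At finitely many instants, an arbitrary $\theta$-independent passive linear transformation is applied.
2. Between these instants, some modes are in the fibre. They lose power at unit rate and evolve under $(\theta/2)Q[h]$, where $h$ is a Hermitian matrix on these modes with $\|h\|\le1$. The other modes are kept without loss.
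3. After a time $\tau$, no more light enters the fibre. The fibre modes are then coupled only to one another and to fresh vacuum modes.

At the end, any joint measurement is allowed on all the light that has not been lost.

The two directions in a coil correspond to the eigenvalues $\pm1$ of $h$, and any other path inside the same cylinder has $\|h\|\le 1$. By cutting the fibre into short bins, one thus describes any network of loops, resonators, couplers and timed switches. The launch window $\tau$ includes the duration of the pulse and any lossless storage.

We characterize the source by a number $s\in(0,1]$ such that

$$\big|\langle[Q[K],A]\rangle\big|^2\le\frac4s\,\langle Q[K^2]\rangle\,\langle A^2\rangle \tag{4}$$

in the state $\rho$, for all Hermitian $K$ and all bounded observables $A$. This property is preserved by mixing states. By the uncertainty relation, it holds whenever $\mathrm{Var}\,Q[K]\le\langle Q[K^2]\rangle/s$ for all $K$. Single photons, coherent states and all classical light therefore have $s=1$. States of at most $k$ photons satisfy (4) with $s=1/k$, since $Q[K]^2\le kQ[K^2]$ on them. We check in section 3 that, for laser light combined with squeezed vacuum, $s$ can be taken to be the squeezed variance in shot-noise units.

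Our main result is the following. *For every such interferometer and every $\theta$,*

$$F\le Nf,\qquad f=(1+\varepsilon)\,e^{-\varepsilon}, \tag{5}$$

*where $\varepsilon$ is the unique root in $(0,1]$ of*

$$\varepsilon^2e^{\tau}=1-(1-s)(1+\varepsilon)e^{-\varepsilon}. \tag{6}$$

*The constant $f$ cannot be lowered for any $\tau\ge0$ or any $s\in(0,1]$.*

The root exists and is unique because the left side of (6) minus the right side equals $-s$ at $\varepsilon=0$, is non-negative at $\varepsilon=1$, and has derivative $\varepsilon[2e^\tau-(1-s)e^{-\varepsilon}]>0$. For single photons $\varepsilon=e^{-\tau/2}$, so that $f=2/e$ at $\tau=0$. We prove the bound in the rest of this section, and show in section 3 that it is approached.

Fix $\theta$ and an observable $A$ measured at the final time $T$. We may assume $T\ge\tau+\varepsilon$, by adding idle time with the fibre empty. Let $\rho(t)$ be the state at time $t$ and $n(t)$ the mean number of photons in the fibre. Let $A(t)$ be the observable propagated backwards from $T$ to $t$, so that $\langle A\rangle=\mathrm{Tr}\,\rho(t)A(t)$. We define

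$$m(t)=\mathrm{Tr}\,\rho(t)A(t)^2,\qquad p(t)=\tfrac12\mathrm{Tr}\,\rho(t)\,i[Q[h],A(t)].$$

First-order perturbation theory gives

$$\partial_\theta\langle A\rangle=\int_0^Tp\,dt,\qquad\langle A^2\rangle=m(T). \tag{7}$$

We shall bound $p$ in two different ways, both starting from one identity. The evolution from $t_1$ to $t_2$ is realized by a passive unitary $\mathcal U$ acting on the modes $a_j$ and on loss modes $e_j$ that start in the vacuum. Let $|\Psi\rangle$ purify $\rho(t_1)$, and put $|\Phi\rangle=\mathcal U^\dagger A(t_2)\,\mathcal U|\Psi,0\rangle$. This vector has squared norm $m(t_2)$. Its component with all loss modes empty is $A(t_1)|\Psi,0\rangle$, of squared norm $m(t_1)$. Hence $m$ is non-decreasing, and the remaining component has squared norm $m(t_2)-m(t_1)$.

Now take a Hermitian matrix $G$ on all outgoing modes, including the loss modes. Express it in the incoming modes, and call $K$ its $aa$ block and $R$ its $ea$ block. Then

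$$\mathcal U^\dagger Q[G]\,\mathcal U|\Psi,0\rangle=Q[K]|\Psi,0\rangle+\sum_{ij}R_{ij}e_i^\dagger a_j|\Psi,0\rangle .$$

The last vector has exactly one photon in the loss modes, and its squared norm is $\langle Q[R^\dagger R]\rangle_{t_1}$. Taking the imaginary part of the scalar product with $|\Phi\rangle$, we obtain

$$\tfrac12\langle i[Q[G],A(t_2)]\rangle_{t_2}=\tfrac12\langle i[Q[K],A(t_1)]\rangle_{t_1}+r,\qquad r^2\le\langle Q[R^\dagger R]\rangle_{t_1}\,[m(t_2)-m(t_1)]. \tag{8}$$

For the first bound, choose $t_1=0$, $t_2=t$ and $G=h$ on the fibre modes. Since $K^2+R^\dagger R$ is the $aa$ block of $G^2$, we have

$$\langle Q[K^2]\rangle_0+\langle Q[R^\dagger R]\rangle_0=\langle Q[h^2]\rangle_t\le n(t).$$

Equations (4) and (8) give

$$|p(t)|\le\sqrt{\langle Q[K^2]\rangle_0\,m(0)/s}+\sqrt{\langle Q[R^\dagger R]\rangle_0\,[m(t)-m(0)]}.$$

By the Cauchy–Schwarz inequality,

$$p^2\le nM,\qquad M(t)=m(t)+(1/s-1)\,m(0). \tag{9}$$

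For the second bound, choose $t_1<t_2$ between two consecutive operations and put $\eta=e^{-(t_2-t_1)}$. Loss and rotation commute on this interval, so we may apply the loss first. The outgoing loss modes are then $\sqrt{1-\eta}\,a_j+\sqrt\eta\,e_j$. We let $G=h$ act on these modes only, as in the purification method of [5]. The left side of (8) vanishes, because $A(t_2)$ does not act on them. Moreover $K=(1-\eta)h$ and $R=\sqrt{\eta(1-\eta)}\,h$. Therefore

$$(e^{t_2-t_1}-1)\,p(t_1)^2\le n(t_1)\,[m(t_2)-m(t_1)].$$

A monotone function is differentiable almost everywhere, so letting $t_2\to t_1$ gives, for almost all $t$,

$$p^2\le nM'. \tag{10}$$

We combine (9) and (10) by means of the weight

$$g(t)=\begin{cases}1/f-(1/f-1+s)\,e^{-t}, & 0\le t\le\tau,\\ (1-u)\,e^{u},\quad u=\tau+\varepsilon-t, & \tau\le t\le\tau+\varepsilon,\\ 1, & t\ge\tau+\varepsilon.\end{cases} \tag{11}$$

Continuity at $t=\tau$ is exactly condition (6), because $(1-\varepsilon)e^\varepsilon=(1-\varepsilon^2)/f$. The function $g$ is non-decreasing and rises from $g(0)=1-s$ to 1. On the three intervals, $g+g'$ equals $1/f$, $e^u$ and 1 respectively.

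Multiplying (9) by $g'$ and (10) by $g$, and adding, gives $(g+g')p^2\le n\,(gM)'$. It follows that

$$2p\le(gM)'+\frac{n}{g+g'}.$$

Since $gM$ is non-decreasing, the integral of its derivative is at most $M(T)-(1-s)M(0)$, which equals $m(T)$. With (7), we find

$$2\,\partial_\theta\langle A\rangle-\langle A^2\rangle\le\int_0^T\frac{n}{g+g'}\,dt. \tag{12}$$

Let $n_\tau$ be the mean photon number in the fibre just after $\tau$. Rule 3 gives $n(t)\le n_\tau e^{-(t-\tau)}$ at later times. The mean number of photons lost before $\tau$ is $\int_0^\tau n\,dt$, so $\int_0^\tau n\,dt+n_\tau\le N$. The right side of (12) is thus at most

$$f\int_0^\tau n\,dt+n_\tau\left(\varepsilon e^{-\varepsilon}+e^{-\varepsilon}\right)\le fN .$$

Taking the supremum over $A$ proves (5).

## 3. Proposed setup and results

The setup is shown in figure 1. The light passes through $J$ Sagnac loops in succession. In each loop, we call *bright* and *dark* the symmetric and antisymmetric combinations of the two directions. At rest, the light stays in the bright mode. Under rotation, loop $k$ mixes the two modes through the angle $\theta l_k/2$.

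After each loop, a tap sends part of the dark mode to a detector. The rest of the dark mode continues into the next loop, together with the whole bright mode. If the two directions are fed by horizontal and vertical polarizations, as in [4], the bright and dark modes are the two diagonal polarizations of one beam. The tap is then a partially polarizing beam splitter, and both modes share a common path.

```
source --[loop 1]--(tap)--[loop 2]--(tap)-- ... --[loop J]--(tap)
                     |                |                       |
                    D_1              D_2                     D_J
```

**Figure 1.** Cascade of Sagnac loops. Tap $k$ transmits the bright mode entirely and the dark mode with amplitude $\xi_k$. The last tap has $\xi_J=0$. The $D_k$ are photon counters or homodyne detectors.

It is convenient to begin with coherent light in the bright mode and homodyne detection. Let $\beta_k$ be the bright amplitude entering loop $k$, and $1/E_k$ the transmission of this loop. Let $x$ denote the dark quadrature that carries the signal, with vacuum variance 1. At the input it has zero mean and variance $s$. We need only the variance at $\theta=0$ and the mean to first order in $\theta$. For these, we can write

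$$x_k^{\rm out}=E_k^{-1/2}\left(x_k^{\rm in}+\theta l_k\beta_k+\sqrt{E_k-1}\,z_k\right),$$

where the $z_k$ are independent vacuum quadratures. The tap is a beam splitter, so the detected quadrature $y_k$ satisfies

$$x_k^{\rm out}=\xi_kx_{k+1}^{\rm in}+\sqrt{1-\xi_k^2}\,y_k .$$

We choose positive weights $w_1,\dots,w_J$, put $w_{J+1}=0$, and set the taps to

$$\xi_k=\frac{w_{k+1}}{w_k\sqrt{E_k}}, \tag{13}$$

which must not exceed 1. The following combination of the detector signals then telescopes:

$$A=\sum_kw_k\sqrt{E_k(1-\xi_k^2)}\;y_k=w_1x_1^{\rm in}+\sum_kw_k\left(\theta l_k\beta_k+\sqrt{E_k-1}\,z_k\right).$$

The vacuum noise entering through the taps has cancelled. Evaluating the bracket in (2) for this observable shows that the measurement has Fisher information at least

$$I=\sum_{k=1}^J\left[2w_kl_k\beta_k-(E_k-1)w_k^2\right]-s\,w_1^2. \tag{14}$$

The same value, with $s=1$ and $N=1$, is obtained by counting single photons. Indeed, let $d_k\theta+O(\theta^2)$ be the amplitude for one photon to reach $D_k$; the $d_k$ are real with our phase convention. A coherent state of unit mean photon number gives independent signals $y_k$ of mean $2d_k\theta$ and variance 1, so that $4\sum_kd_k^2\ge I$. A single photon is counted at $D_k$ with probability $P_k\simeq d_k^2\theta^2$. Its Fisher information is at least $\sum_k(\partial_\theta P_k)^2/P_k$, which tends to $4\sum_kd_k^2$ as $\theta\to0$.

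We first consider short pulses ($\tau=0$), for which $\beta_k^2=N/(E_1\cdots E_{k-1})$. The best weights are $w_1=l_1\beta_1/(E_1-1+s)$ and $w_k=l_k\beta_k/(E_k-1)$ for $k\ge2$. Provided that (13) gives $\xi_k\le1$, we obtain

$$\frac IN=\frac{l_1^2}{E_1-1+s}+\sum_{k=2}^J\frac{l_k^2}{E_1\cdots E_{k-1}\,(E_k-1)}. \tag{15}$$

Comparison with (3) shows that every loop after the first operates at the loss bound for the light that it receives, even when there is no squeezing.

For single photons and identical loops with $E\ge2$, the taps are $\xi_1=1/(E-1)$ and $\xi_k=1/E$ for $1<k<J$. Equation (15) becomes

$$I_{J=2}=\frac{l^2}{E-1},\qquad I_{J=3}=\frac{l^2}{E-1}\left(1+\frac1{E^2}\right). \tag{16}$$

*Two loops fed with single photons therefore reach the limit (3) that binds every quantum state in one loop, and three loops exceed it.* This remains true when $E$ includes an insertion loss for each loop. With $E=e^l$ and $l=1.4$, three loops give 0.681, above the value 0.648 allowed to a single loop of any length.

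To approach (5) at $\tau=0$, we take $E_k=e^{l_k}$, with $l_1=\varepsilon$ and $l_k=\delta$ for $k\ge2$. In this case (6) reads $e^\varepsilon-1+s=\varepsilon e^\varepsilon$. The taps are $\xi_1=\delta/(e^\delta-1)$ and $\xi_k=e^{-\delta}$ for $1<k<J$, all smaller than 1. Equation (15) gives

$$\frac IN=\varepsilon e^{-\varepsilon}+e^{-\varepsilon}\,\frac{(\delta/2)^2}{\sinh^2(\delta/2)}\left(1-e^{-(J-1)\delta}\right), \tag{17}$$

which tends to $f$ as $\delta\to0$ and $J\delta\to\infty$. Table 1 compares the resulting values with those of a single loop.

| Short pulses | Best single loop [5–7] | Three identical loops, (15) | Optimum, (5) |
|---|---|---|---|
| Single photons or classical light | 0.541 | 0.681 ($l=1.4$) | $2/e\approx0.736$ |
| 10 dB squeezing ($s=0.1$) | 0.632 | 0.843 ($l=1$) | 0.941 |
| Unlimited squeezing ($s\to0$) | 0.648 | 0.875 ($l=1$) | 1 |

**Table 1.** Fisher information on $\theta$ per launched photon. The last two rows are in the limit of a bright coherent beam.

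For $\tau>0$, we also add light to the bright mode between the loops, as in the chain interferometer of [11]. A beam splitter can raise the amplitude from $\beta_kE_k^{-1/2}$ to any larger value $\beta_{k+1}$. It does so by merging a fresh component containing $\beta_{k+1}^2-\beta_k^2/E_k$ photons, and its other output stays empty at $\theta=0$. A single photon is correspondingly prepared in a superposition of these components.

We use loops of length at most $\delta$, with a junction at $t=\tau$. The values $\beta_k$ and $w_k$ are sampled, at the entrance of each loop, from the profiles

$$w(t)=\begin{cases}We^{(t-\tau)/2}, & t\le\tau+\varepsilon,\\ \beta(t), & t\ge\tau+\varepsilon,\end{cases}\qquad \beta(t)=\begin{cases}w(t)/f, & t<\tau,\\ We^{\varepsilon}e^{-(t-\tau)/2}, & t\ge\tau,\end{cases} \tag{18}$$

where $W$ sets the intensity. The function $we^{-t/2}$ is non-increasing, so $\xi_k\le1$. The function $\beta e^{t/2}$ is non-decreasing, with an upward jump by a factor $1+\varepsilon$ at $\tau$, and is constant afterwards. Light is therefore only added, and only within the launch window.

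As $\delta\to0$ and the total length grows, the sums converge to

$$N=\int_0^\tau\beta^2dt+\beta(\tau)^2=W^2\left[\frac{1-e^{-\tau}}{f^2}+e^{2\varepsilon}\right]$$

and

$$I=\int_0^\infty(2\beta w-w^2)\,dt-s\,w(0)^2=W^2\left[\Big(\frac2f-1\Big)(1-e^{-\tau})+2\varepsilon e^\varepsilon+1-se^{-\tau}\right].$$

Subtracting, we find

$$I-fN=\frac{W^2}{f}\left\{\varepsilon^2-e^{-\tau}\left[1-(1-s)f\right]\right\},$$

which vanishes by (6). This proves that (5) is sharp for single photons, at every $\tau$.

For $s<1$, it remains to check that the source satisfies (4). Take coherent light with amplitude vector $\boldsymbol\beta$, together with squeezed vacuum of variance $s$ in one mode $b$. This mode contains $\bar n=(s+1/s-2)/4$ photons, and

$$\langle Q[K^2]\rangle=\|K\boldsymbol\beta\|^2+\bar n(K^2)_{bb}.$$

The parts of $Q[K]$ that are linear and quadratic in the field fluctuations are uncorrelated. The linear part is a quadrature, with variance at most $\|K\boldsymbol\beta\|^2/s$. The quadratic part has variance

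$$2\bar n(\bar n+1)K_{bb}^2+\bar n\sum_{j\ne b}|K_{jb}|^2\le2\bar n(\bar n+1)(K^2)_{bb}.$$

Thus (4) holds when $2(\bar n+1)\le1/s$, that is for $s\le\sqrt2-1$.

A larger $s$ is obtained by attenuating all modes of such a source, of parameter $s_0\le\sqrt2-1$, with a transmission $\eta$. The squeezed variance becomes $s=\eta s_0+1-\eta$. Apply (8) to this attenuation, with $G$ equal to a given matrix $K_1$ on the transmitted modes and to a real multiple of $K_1$ on the lost ones. The blocks are then $K=\gamma K_1$ and $R=\pm\sqrt{\eta/(1-\eta)}\,(1-\gamma)K_1$, where $\gamma$ is an arbitrary real number. Arguing as for (9), we get

$$\tfrac14\big|\langle[Q[K_1],A]\rangle\big|^2\le\left[\frac{\gamma^2}{s_0}+\frac{\eta(1-\gamma)^2}{1-\eta}\right]\langle Q[K_1^2]\rangle_{\rm in}\,\langle A^2\rangle .$$

The minimum of the bracket over $\gamma$ is $\eta/s$, and $\langle Q[K_1^2]\rangle_{\rm out}=\eta\langle Q[K_1^2]\rangle_{\rm in}$. The attenuated source therefore satisfies (4) with the new value of $s$.

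In both cases the squeezed mode holds a fixed number of photons, which becomes negligible as $W\to\infty$. The constant $f$ is thus optimal for all $\tau$ and $s$.

## 4. Discussion

For an attenuation of 0.2 dB km$^{-1}$, the unit of length is 21.7 km and the unit of time is about 0.1 ms. A photon heralded within 5 ns, as in [1], has $\tau\approx5\times10^{-5}$. In the same ideal model, the 550 m loop of [1] gives $F=6.3\times10^{-4}$. At equal diameter and photon rate, three loops of 30 km shorten the integration time by a factor of about 1090. Most of this, a factor of 865, is already obtained by optimizing the length of one loop. The remainder is beyond the reach of any single loop fed with single photons, and (5) shows that no passive design can raise the total above 1180. With 10 dB of squeezing, the gain over the best classical loop is 1.56 for three loops and 1.74 at the optimum, compared with the ceiling of 1.196 in [7]. The larger factor $e$ also reported in [7] concerns a different constraint, a fixed total fibre length with a power limit on each fibre.

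General bounds for lossy sensing [9, 10, 14, 15] limit the information per lost photon, and give $F\le N$ in our units. This value is approached in [9, 11] with long probes or lossless storage, and our result does not exceed it. Equation (5) gives the exact price of a finite duration and a finite squeezing. Without squeezing, reaching 99% of the general bound requires $\tau\ge3.8$, that is a launch window of 0.4 ms, whatever the resonator or the pulse shape. Our taps also differ from the mid-interrogation measurements proposed for atomic sensors [16, 17]. Those detect the decay events, whereas here the lost photons are never observed.

The bound extends to continuous broadband classical light, such as that used in white-light resonant gyroscopes [18]. Let $S$ be the transfer matrix of a network in which light that has left the fibre does not return, and let $\Gamma$ be the first-order coherence matrix of the source. A coherent state gives $F=4\|(\partial_\theta S)\boldsymbol\beta\|^2$. By convexity, classical light therefore gives $F\le4\,\mathrm{Tr}[(\partial_\theta S)^\dagger(\partial_\theta S)\Gamma]$. If $\Gamma$ is a sum of contributions from wave packets of duration at most $\tau$, then (5) applies to each of them, and again $F\le Nf$ with $s=1$. White light is thus limited to $2/e$ per photon.

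Finally, these results concern quantum noise near a known working point. The counting scheme operates close to a dark fringe, so a dark-count probability $q$ per gate calls for a small bias such that $q\ll d_k^2\theta^2\ll1$. Thermal phase noise in long coils and residual birefringence between the loops are not included, and would have to be controlled in an experiment. The bound does not cover amplifiers or squeezers placed inside the interferometer, nor feed-forward within a multiphoton run.

## 5. Conclusion

We have obtained the exact quantum limit $(1+\varepsilon)e^{-\varepsilon}$ on the rotation information per launched photon in a passive lossy fibre interferometer, for any launch window and any degree of squeezing. A cascade of Sagnac loops with tapped dark ports approaches this limit in all cases. For short single photons the limit is $2/e$, which is 36% above the best conventional single-photon loop and 14% above the best that any entangled state can achieve in one loop. Three loops, fixed taps and photon counters are enough to pass the latter threshold.
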